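# A level-set proof of the improved Borell–Brascamp–Lieb inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolley, Cordero-Erausquin, Fujita, Gentil and Guillin proved an improved Borell–Brascamp–Lieb inequality, which implies sharp Sobolev, Gagliardo–Nirenberg and trace inequalities. Their proof uses the Brenier map and the Monge–Ampère equation. We prove their inequality, in its general form with a concave function $\Phi$, by applying the Brunn–Minkowski inequality to level sets and then the triangle inequality in $L^a$. The same argument yields the Brunn–Minkowski inequality by induction on the dimension, so the whole proof uses only basic integration theory.

## 1. The theorem and what is new

We write $|A|$ for Lebesgue measure. Integrands such as $g^{-a}$ and $\Phi(g)g^{-a}$ are $0$ where $g=\infty$, and $0\cdot\infty=0$.

**Theorem 1.** *Let $a\ge n\ge1$, let $s,t\ge0$ with $s+t=1$, and let $\Phi:(0,\infty)\to[0,\infty)$ be concave. Let $g,W,H:\mathbb R^n\to(0,\infty]$ be measurable, with $\int g^{-a}=\int W^{-a}=1$ and*

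$$H(sx+ty)\le s\,g(x)+t\,W(y)\qquad\text{for all }x,y\in\mathbb R^n. \tag{1}$$

*Then*

$$\int\Phi(H)H^{-a}\ \ge\ s\int\Phi(g)g^{-a}+t\int\Phi(W)W^{-a}. \tag{2}$$

This is the main theorem of [BCFGG], namely its Theorem 6 (we use the numbering of the February 2017 arXiv version). There it is also assumed that $\Phi$ is $C^1$ and that $a>1$. The choice $a=n\ge2$, $\Phi(r)=r$ gives their Theorem 2:

$$\int H^{1-n}\ge s\int g^{1-n}+t\int W^{1-n}.$$

The choice $\Phi=1$ gives the classical inequality of Borell [Bo] and Brascamp–Lieb [BrL].

### Previous proofs

Bobkov and Ledoux [BoL] derived the sharp Sobolev inequality from a strengthening of the Brunn–Minkowski inequality involving hyperplane sections. Theorem 1 was introduced in [BCFGG] to give a more direct route.

The simplest proof of Theorem 1 known to me is the original one, which Zugmeyer [Z] also relies on. It comes in two versions, following ideas of Barthe and of McCann, and the authors describe the first as formal. The rigorous version uses:

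- Brenier's theorem [Br];
- Alexandrov's second derivatives of convex functions;
- McCann's almost-everywhere Monge–Ampère equation and his density bound along displacement interpolation (see [Mc]);
- the concavity of $\det^{1/a}$ on positive matrices.

For the classical case $\Phi=1$, and for the Prékopa–Leindler inequality, applying Brunn–Minkowski to level sets is an old idea, and I borrow it. Recent general treatments are due to Malliaris, Melbourne, Roberto and Roysdon [MMRR], Cordero-Erausquin [C], van Hintum [vH], and Machado and Ramos [MR]. In [MMRR, vH, MR], levels of two densities are paired so that the *truncated densities* have equal integrals. One then inducts over step functions or works with the resulting transport map between levels.

### What is new

The contribution is the proof in Section 2, which to my knowledge is new. It rests on two observations.

1. Pair the levels of $g$ and $W$ by their quantiles under $g^{-a}dx$ and $W^{-a}dx$. Then $\int\Phi(g)g^{-a}$ is the mean of $\Phi$ along the quantile function, for every $\Phi$ at once.
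2. The $a$-th root of the volume of a level set is then at least an $L^a$ norm of the quantile function. So Brunn–Minkowski combines directly with the triangle inequality.

The proof constructs no map of $\mathbb R^n$, differentiates nothing, and does not approximate the functions. Section 3 proves the Brunn–Minkowski inequality itself, so no difficulty is left in a citation. Section 4 is not needed for Theorem 1; it recovers companion results of [BCFGG].

## 2. Proof of Theorem 1

We use the Brunn–Minkowski inequality in the following form.

**(BM$_n$)** *Let $s,t>0$ with $s+t=1$. If $A,B,C\subset\mathbb R^n$ are measurable, $0<|A|,|B|<\infty$ and $sA+tB\subset C$, then $|C|^{1/n}\ge s|A|^{1/n}+t|B|^{1/n}$.*

Since $r\mapsto r^{n/a}$ is increasing and concave, the same inequality holds with $1/a$ in place of $1/n$.

Put $F(r)=\Phi(r)r^{-a}$ and $F(\infty)=0$. As $\Phi$ is concave and nonnegative, $\Phi(r)/r$ is nonincreasing. Since $a\ge1$, so is $F$. If $t=0$ or $s=0$, then (1) gives $H\le g$ or $H\le W$, and (2) follows. So assume $s,t>0$.

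**Step 1: quantiles.** Regard $g$ as a random variable on the probability space $(\mathbb R^n,g^{-a}dx)$. Its quantile function

$$\alpha(u)=\inf\Big\{r>0:\int_{\{g\le r\}}g^{-a}\ge u\Big\},\qquad 0<u<1,$$

is nondecreasing, takes values in $(0,\infty)$, and has the same law as $g$. Indeed, $\alpha(u)\le r$ if and only if $u\le\int_{\{g\le r\}}g^{-a}$. Thus

$$\int\psi(g)\,g^{-a}=\int_0^1\psi(\alpha)\qquad\text{for every Borel }\psi\ge0. \tag{3}$$

Define $\beta$ from $W$ in the same way. Taking $\psi(r)=r^a\mathbf 1_{\{r\le\alpha(u)\}}$ in (3), and likewise for $W$, we get

$$|\{g\le\alpha(u)\}|\ge\int_0^u\alpha^a,\qquad |\{W\le\beta(u)\}|\ge\int_0^u\beta^a. \tag{4}$$

These two volumes are positive, and they are finite by Markov's inequality.

**Step 2: the triangle inequality.** Let $\gamma=s\alpha+t\beta$. By (1),

$$s\{g\le\alpha(u)\}+t\{W\le\beta(u)\}\subset\{H\le\gamma(u)\}.$$

Hence (BM$_n$), (4) and the triangle inequality in $L^a(0,u)$ give

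$$|\{H\le\gamma(u)\}|^{1/a}\ \ge\ s\|\alpha\|_{L^a(0,u)}+t\|\beta\|_{L^a(0,u)}\ \ge\ \|\gamma\|_{L^a(0,u)}. \tag{5}$$

**Step 3: integration.** For $\lambda>0$ let $I_\lambda=\{u\in(0,1):F(\gamma(u))>\lambda\}$. Since $F\circ\gamma$ is nonincreasing, $I_\lambda$ is empty or an interval starting at $0$. For each $u\in I_\lambda$ we have $\{F(H)>\lambda\}\supset\{H\le\gamma(u)\}$. So (5) gives

$$|\{F(H)>\lambda\}|\ge\int_{I_\lambda}\gamma^a .$$

Integrate over $\lambda>0$, and then use the concavity of $\Phi$:

$$\int F(H)\ \ge\ \int_0^1F(\gamma)\gamma^a=\int_0^1\Phi(s\alpha+t\beta)\ \ge\ s\int_0^1\Phi(\alpha)+t\int_0^1\Phi(\beta).$$

By (3), this is (2). ∎

## 3. The Brunn–Minkowski inequality from the same argument

Section 2 shows that (BM$_n$) implies Theorem 1 in $\mathbb R^n$. The classical slicing argument (see [G]) now gives (BM$_{n+1}$), so both statements follow by induction. By inner regularity, it suffices to treat compact $A,B$ and $C=sA+tB$.

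**Dimension one.** Translate so that $\max A=0=\min B$. Then $C$ contains $sA$ and $tB$, which meet only at $0$. Hence $|C|\ge s|A|+t|B|$.

**From $n$ to $n+1$.** Let $A,B\subset\mathbb R^n\times\mathbb R$, and suppose first that $|A|=|B|=1$. Write $A_x\subset\mathbb R$ for the fibre of $A$ over $x\in\mathbb R^n$, and set

$$g(x)=|A_x|^{-1/n},\qquad W(x)=|B_x|^{-1/n},\qquad H(x)=|C_x|^{-1/n}.$$

By Fubini's theorem, $\int g^{-n}=\int W^{-n}=1$. We have $sA_x+tB_y\subset C_{sx+ty}$. If $g(x)$ and $W(y)$ are finite, the one-dimensional case and the convexity of $r^{-n}$ therefore give

$$|C_{sx+ty}|\ge s\,g(x)^{-n}+t\,W(y)^{-n}\ge\big(s\,g(x)+t\,W(y)\big)^{-n}.$$

So (1) holds. Theorem 1 in $\mathbb R^n$, with $a=n$ and $\Phi=1$, yields $|C|=\int H^{-n}\ge1$.

In general, put $p=|A|^{1/(n+1)}$ and $q=|B|^{1/(n+1)}$. Apply the case just proved to $A/p$ and $B/q$, with weights $sp/(sp+tq)$ and $tq/(sp+tq)$. This gives $|C|^{1/(n+1)}\ge sp+tq$. ∎

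The proof of Theorem 1 is now complete.

## 4. Complements

In Theorem 1, the common value $1$ of $\int g^{-a}$ and $\int W^{-a}$ may be replaced by any number in $(0,\infty)$: dilate the variable in all three functions. We use this below.

### 4.1 The gradient and trace inequalities

In [BCFGG], the sharp Sobolev inequality, the Gagliardo–Nirenberg inequalities of their Theorem 10, and the trace inequalities are obtained from the next statement by choosing $W$ and rescaling.

Let either $\Omega=\mathbb R^n$ and $e=0$, or $\Omega=[0,\infty)\times\mathbb R^{n-1}$ with $n\ge2$ and $e=(1,0,\dots,0)$. In the first case, integrals over $\partial\Omega$ are zero.

**Corollary 2.** *Let $a\ge n$ and $a>1$. Let $g:\Omega\to(0,\infty)$ be $C^1$, and let $W:\Omega+e\to(0,\infty)$ be measurable, with $\int_\Omega g^{-a}=\int_{\Omega+e}W^{-a}=1$. Put*

$$W^*(\xi)=\sup_{y\in\Omega+e}\big(y\cdot\xi-W(y)\big).$$

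*If $g^{1-a}$ and $W^*(\nabla g)g^{-a}$ are integrable, then*

$$(a-1)\int_\Omega W^*(\nabla g)g^{-a}+(a-n)\int_\Omega g^{1-a}\ \ge\ \int_{\Omega+e}W^{1-a}+\int_{\partial\Omega}g^{1-a}. \tag{6}$$

*Equality holds if $W$ is convex and $g=W(\cdot+e)$.*

For $\Omega=\mathbb R^n$ this is Theorems 1 and 4 of [BCFGG]. There $W^*\ge-W(0)$, so their finiteness hypothesis gives the required integrability. For the half-space it is their Corollary 14, with integrability in place of their pointwise growth conditions.

As in [BoL, BCFGG], we linearize at $t=0$. The shift by $e$ is Nazaret's idea [N]. Restricting to boxes first makes the analysis of infimal convolutions in the appendix of [BCFGG] unnecessary.

*Proof.* Fix $\varepsilon>0$ and put

$$f=g+\varepsilon,\qquad K_L=\Omega\cap[-L,L]^n,\qquad J(L)=\int_{K_L}f^{1-a}.$$

The function $J$ is increasing, bounded and $C^1$ on $(0,\infty)$. Its derivative is the integral of $f^{1-a}$ over the faces of $K_L$ not contained in $\partial\Omega$. Define $R=R(L)$ by

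$$\int_{K_R+e}W^{-a}=\int_{K_L}f^{-a}.$$

Since $\int_\Omega f^{-a}<1$, the number $R(L)$ increases to a finite limit $R_\varepsilon$ as $L\to\infty$. Moreover $R_\varepsilon\uparrow\infty$ as $\varepsilon\downarrow0$.

Fix $L$. For $h>0$ set

$$B=K_R+e,\qquad D_h=K_L+hB=K_{L+hR}+he,\qquad V(z)=\sup_{y\in B}\big(y\cdot\nabla g(z)-W(y)\big).$$

Since $B$ is bounded and $W>0$, the function $V$ is finite and continuous. Also $V\le W^*(\nabla g)$.

By uniform continuity of $\nabla g$ on compact sets, there are numbers $\eta(h)\to0$ as $h\to0$ such that, for all $x\in K_L$, $y\in B$ and $z=x+hy$,

$$f(x)+hW(y)\ \ge\ f(z)-hV(z)-h\eta(h)=:G_h(z).$$

For small $h$ we have $G_h>0$ on $D_h$. Apply Theorem 1 with $\Phi(r)=r$, $s=1/(1+h)$ and $t=sh$. The three functions are $f|_{K_L}$, $W|_B$, and $H(sz)=sG_h(z)$ for $z\in D_h$, each extended by $+\infty$. We obtain

$$(1+h)^{a-n}\int_{D_h}G_h^{1-a}\ \ge\ J(L)+h\int_BW^{1-a}. \tag{7}$$

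Uniformly on $D_h$, we have $G_h^{1-a}=f^{1-a}+h(a-1)Vf^{-a}+o(h)$. The box $D_h$ lies in $K_{L+h(R+1)}$, and in the half-space case it misses the slab $\{0\le x_1<h\}$. Hence

$$\int_{D_h}f^{1-a}\le J(L)+h(R+1)J'(L)-h\int_{K_L\cap\partial\Omega}f^{1-a}+o(h).$$

Comparing the terms of order $h$ in (7) gives

$$\int_BW^{1-a}+\int_{K_L\cap\partial\Omega}f^{1-a}\le(a-1)\int_{K_L}W^*(\nabla g)f^{-a}+(a-n)J(L)+(R_\varepsilon+1)J'(L).$$

Since $J$ is increasing and bounded, $LJ'(L)\to0$ along some sequence $L\uparrow\infty$. Pass to the limit along this sequence, and then let $\varepsilon\downarrow0$. Monotone convergence on the left and dominated convergence on the right give (6).

If $W$ is convex and $g=W(\cdot+e)$, then $W^*(\nabla g)=(x+e)\cdot\nabla g-g$. The total integrand on the left of (6) is then

$$g^{1-a}-\operatorname{div}\big((x+e)g^{1-a}\big).$$

Integrate this over $K_L$. The face in $\partial\Omega$ contributes $\int_{K_L\cap\partial\Omega}g^{1-a}$. The other faces contribute at most $(L+1)J'(L)$ in absolute value, where now $\varepsilon=0$. This tends to $0$ along a sequence as before, so equality holds in (6). ∎

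### 4.2 The concave companion

**Proposition 3.** *Let $a>0$, and let $s,t>0$ with $s+t=1$. Let $g,W,H:\mathbb R^n\to[0,\infty)$ be measurable, with $\int g^a=\int W^a=1$. Suppose that $H(sx+ty)\ge sg(x)+tW(y)$ whenever $g(x)W(y)>0$. Then*

$$\int H^{1+a}\ge s\int g^{1+a}+t\int W^{1+a}.$$

*Proof.* Let $\alpha,\beta$ be the *nonincreasing* quantile functions of $g$ under $g^adx$ and of $W$ under $W^adx$. Put $\gamma=s\alpha+t\beta$. As in Step 1, $|\{g\ge\alpha(u)\}|\ge\int_0^u\alpha^{-a}$, and likewise for $W$. By (BM$_n$), the triangle inequality in $L^n(0,u)$ and the convexity of $r^{-a/n}$,

$$|\{H\ge\gamma(u)\}|\ge\int_0^u\big(s\alpha^{-a/n}+t\beta^{-a/n}\big)^n\ge\int_0^u\gamma^{-a}.$$

As in Step 3, it follows that $|\{H^{1+a}>\lambda\}|\ge\int_{\{\gamma^{1+a}>\lambda\}}\gamma^{-a}$ for every $\lambda>0$. Integrating over $\lambda$ gives

$$\int H^{1+a}\ge\int_0^1\gamma=s\int g^{1+a}+t\int W^{1+a}.\qquad∎$$

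This implies Theorem 7 of [BCFGG], whose cases $t=0,1$ are trivial. There the two coefficients are $s\,(s^m+ms^{m-1}t)$ and $s^mt$, with $m=n+a$. They are at most $s$ and $t$, because $s^m+ms^{m-1}t\le(s+t)^m=1$.
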